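# A short proof of boundedness for low codimensional subvarieties with few canonical sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a projective variety whose algebraic classes, in a few codimensions, are multiples of linear sections. Beorchia, Ciliberto and Di Gennaro proved that the smooth low codimensional subvarieties $X\subset V$ for which $h^0(aK_X-bH)$ is small, compared with the degree and with the genera of the linear sections, form finitely many families. We give a short proof, which assumes no earlier boundedness theorem and treats codimension two in all dimensions at once. It needs fewer hypotheses on $V$, and it gives the sharp exponent $5/2$ for threefolds in a fivefold.

## 0. Introduction.

Ellingsrud and Peskine [EP] showed that a smooth surface in $\mathbf P^4$ of large degree is of general type. Their theorem was carried to higher dimension in [BOSS] and [S], and to other ambient varieties in [CD1], [CD2] and [CD3]. Prompted by a remark of Ellia and Folegatti on surfaces in $\mathbf P^4$, Beorchia, Ciliberto and Di Gennaro [BCD] then obtained lower bounds for the number of twisted pluricanonical forms. Our aim is a simpler proof of their main theorem.

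Let $V\subset\mathbf P^r$ be an irreducible complex projective variety of dimension $m$. A set of subvarieties of $V$ is *bounded* if their degrees are bounded. Write $Y^{(h)}$ for a general $h$-dimensional linear section of a variety $Y$. We say that $V$ satisfies $(P_j)$ if the class of $V^{(m-j)}$ spans the algebraic classes in $H_{2m-2j}(V,\mathbf C)$.

**Theorem 0.1.** *Let $1\le n<m$ and $k=m-n$, and let $a\geq1$, $b$, $c$ be integers. Suppose that we are in one of these cases:*

- *(A) $V$ is smooth, $k=2$, $2\le n\le4$, and $(P_1)$, $(P_{2n-4})$ hold;*
- *(B) $V^{(4)}$ is smooth, $k=2$, $n\ge4$, and $(P_2)$, $(P_3)$ hold; if $a=1$, also $2n\ge r+1$;*
- *(C) $V$ is smooth, $k=2$, $n\ge5$, and $(P_1)$, $(P_2)$ hold;*
- *(D) $n\ge k+2$, $V^{(2k)}$ is smooth, and $(P_k)$, $(P_{k+1})$ hold; if $a=1$, also $2n\ge r+1$;*
- *(E) $V$ is smooth, $a\ge2$, $n\ge3k-1$, and $(P_1),\dots,(P_{2k-1})$ hold.*

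*Let $X$ range over the smooth irreducible projective subvarieties of $V$ of dimension $n$, and let $d=\deg X$. There is a $\lambda>0$, depending only on $n$ and $V$, such that those $X$ with*
$$h^0(aK_X-bH)\le\lambda d^{\frac nk+1}+c\sum_{h=1}^{n-1}p_g(X^{(h)})\tag{0.1.1}$$
*form a bounded set, where in cases (B) and (D) with $a=1$ the inequality is to be replaced by*
$$h^0(K_X-bH)\le\lambda d^{\frac nk}+c\sum_{1\le h<\frac nk-1}p_g(X^{(h)}).\tag{0.1.2}$$
*If $V$ is smooth, there is a $\mu>\lambda$, depending only on $n$, $a$ and $V$, such that those $X$ with $h^0(aK_X-bH)\le\mu d^{\frac nk+1}$ form an unbounded set.*

For $a=b=1$ and $c=0$ the theorem makes $K_X-H$ effective when $d$ is large. This gives:

**Corollary 0.2.** *If one of (A)–(D) holds with $a=1$, the subvarieties $X$ whose canonical map is not birational form a bounded set.*

Theorem 0.1 contains [BCD, Theorem 0.1], since each hypothesis there implies the one with the same letter here. We have dropped the conditions on $NS(V^{(4)})$ in (B), on $H^6(V)$ in (C), on the cohomology of a linear section in (D), and on the Chern classes of $V$ in (C) and (E). Thus (B) is now the case $k=2$ of (D). In these two cases, for $a\geq 2$, we also allow more terms in the sum. In case (A) with $n=3$, the exponent in [BCD] is $2$, and the sharp exponent $5/2$ is left open. On the other hand, the proofs in [BCD] give explicit values of $\lambda$, which we do not try to recover.

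Our proof has two parts. Under (A) and (C), the main point is that the leading term of Riemann–Roch is a positive combination of Schur classes of the twisted normal bundle, because binomial coefficients increase towards the middle. This term dominates unless the sectional genus has order $d^2$, and in that case a count of Hilbert functions suffices (Section 2). The argument replaces the separate proofs in [BCD] for $n=2$, $3$, $4$ and $n\geq5$. It does not use the results of [EP], [CD1] or [CD2], the Miyaoka–Yau inequality, lifting theorems, Halphen's bounds, or the trigonometric analysis of [BCD, §3]. Under (B), (D) and (E), the class $K_X$ is a large multiple of $H$, and sections are counted directly (Section 3).

Several ideas come from earlier work. Bounding Chern numbers by positivity goes back to [FL], [S] and [DPS]. The special role of hypersurfaces of low degree, and the genus estimate (2.2.2), are due to [EP]; we derive that estimate as in [EFG, Lemma 1.1]. Proposition 2.2 does the work of [CD2, Theorem 4.1], and sums Hilbert functions in the manner of Castelnuovo and Harris [H]. From [BCD] we keep the use of Riemann–Roch with the reduction to $a=1$, $b=0$, the examples for sharpness, and the plan of Section 3, including the appeal to Larsen's theorem, which is credited there to Amerik.

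### Notation.

We put $t=\deg V$ and $K=K_X$. The hyperplane class is $H$, the genus of $X^{(1)}$ is $g$, and $N$ is the normal bundle of $X\cap V_{\rm reg}$ in $V_{\rm reg}$. We fix an integer $\gamma\geq 0$ such that the twisted tangent sheaf $T_V(\gamma)$ is globally generated.

Unless we say otherwise, the constants in $O(\cdot)$ depend only on $V$ and $n$. The threshold in "$d\gg0$" may depend on all fixed data, but not on $X$. In every case $n\ge2$ and $n\geq k$. Increasing $b$ or $c$ enlarges the sets defined by (0.1.1) and (0.1.2), so in proving boundedness we take $b,c\ge0$.

## 1. Preliminary estimates.

We measure everything by the numbers
$$\ell_i=L^iH^{n-i},\qquad\text{where } L=K+(n+2)H.$$
Thus $\ell_0=d$ and $\ell_1=2g-2+3d$.

Two classical linear systems on $X$ are free of base points. One is $|L-H|$, which contains the ramification divisors of the general projections to $\mathbf P^n$. The other is $|dH-L|$, which contains the double point divisors of the general projections to $\mathbf P^{n+1}$ (see [BM]). Hence $L$ is very ample and, using also the Hodge index theorem,
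$$\ell_i\le\ell_{i+1}\le d\,\ell_i,\qquad \ell_{i-1}\ell_{i+1}\le\ell_i^2.\tag{1.1}$$

A very ample divisor $M$ on an $h$-dimensional variety has $h^0(M)\le M^h+h$, since the degree of a nondegenerate variety exceeds its codimension. The canonical class of $X^{(h)}$ is $L-(h+2)H$, so
$$p_g(X^{(h)})\le\ell_h+h=O(\ell_h).\tag{1.2}$$

**Lemma 1.3.** *Let $i\le h\le n$. Fix a polynomial $\Phi$ in $H$ and the Chern classes of $T_V$ and $T_X$, homogeneous of weight $h$, and of weight at most $i$ in the classes of $T_X$. If $X^{(h)}\subset V_{\rm reg}$, then $\int_{X^{(h)}}\Phi=O(\ell_i)$.*

*Proof.* On $X^{(h)}$, write $\xi\ge0$ if $\xi$ is a nonnegative combination of products of Schur classes of globally generated bundles. Such a class of top degree has nonnegative integral, because Schur classes are pulled back from Schubert cycles, which can be put in general position (see [F, §12.1]). By Pieri's rule, $0\le c_j\le c_1^j$ for a globally generated bundle.

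The bundles $\Omega_X(2)$, $T_V(\gamma)$ and $\Omega_V(2)$ are globally generated. Therefore
$$c_1(\Omega_X(2))=L+(n-2)H\le(n-1)L,$$
$$c_1(T_V(\gamma))\le c_1(T_V(\gamma))+c_1(\Omega_V(2))=m(\gamma+2)H.$$
Rewrite $\Phi$ in terms of $H$ and the Chern classes of $\Omega_X(2)$ and $T_V(\gamma)$. Each monomial lies between $0$ and a fixed multiple of $L^jH^{h-j}$ for some $j\le i$, and $\ell_j\le\ell_i$. $\square$

Since $c(N)=c(T_V)/c(T_X)$, the classes $c_j(N)$ and $c_j(N(\gamma))$ have weight at most $j$ in the classes of $T_X$. The lemma thus bounds them from above. The self-intersection formula gives a bound from below.

**Lemma 1.4.** *In all cases $c_k(N)=\alpha H^k$ with $\alpha\ge d/t$, and $d^2=O(\ell_k)$. If $V$ is smooth, then $d\,\ell_i=O(\ell_{i+k})$ for $0\le i\le n-k$.*

*Proof.* As $V^{(2k)}$ is smooth, $\dim\operatorname{Sing}V<n-k$, and so $X^{(k)}\subset V_{\rm reg}$. Apart from case (A) with $n=2$, we have
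$$[X]=(d/t)\,H^k\cap[V]\quad\text{in }H_{2n}(V,\mathbf C).\tag{1.4.1}$$
In case (A) with $n=4$, this follows from $(P_4)$ applied to $H^2\cdot[X]$, and Hard Lefschetz. In the other cases it follows from $(P_k)$. The self-intersection formula on $V_{\rm reg}$ now gives $c_k(N)=(d/t)H^k$.

In case (A) with $n=2$, take the Lefschetz decomposition $[X]=(d/t)H^2+Hy+z$. Here $y$ is a primitive rational $(1,1)$-class, so it vanishes by $(P_1)$. The Hodge–Riemann relations give $z^2\ge0$. Hence $c_2(N)=[X]^2\ge d^2/t$, as required.

Finally, apply Lemma 1.3 to $c_k(N)$ on $X^{(k)}$ and, if $V$ is smooth, to $c_k(N)L^i$ on $X^{(i+k)}$. $\square$

## 2. The proof of Theorem 0.1 under the hypotheses (A) and (C).

Here $V$ is smooth and $k=2$. The bundle $E=N(\gamma)$ is a quotient of $T_V(\gamma)|_X$, so it is globally generated. We begin with two lower bounds for
$$\chi=(-1)^n\chi(\mathcal O_X).$$

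**Proposition 2.1.** *With $\kappa=1/(2^n(n+2)!)$, one has $\chi\ge\kappa\,\ell_n-O(\ell_{n-1})$.*

*Proof.* Let $x,y$ be the Chern roots of $E$, and let
$$f(z)=\frac{1-e^{-z}}z=\sum_{i\geq0}\frac{(-z)^i}{(i+1)!}.$$
By Riemann–Roch, $\chi(\mathcal O_X)=\int_X\operatorname{td}(T_V)f(x-\gamma H)f(y-\gamma H)$. By Lemma 1.3, the terms involving $H$ or a Chern class of $T_V$ are $O(\ell_{n-1})$. Hence
$$(n+2)!\,\chi=\int_X\sum_{i=0}^n\binom{n+2}{i+1}x^iy^{n-i}+O(\ell_{n-1}).$$

The Schur classes of $E$ of degree $n$ are $\sigma_j=\sum_{i=j}^{n-j}x^iy^{n-i}$ for $0\le j\le n/2$, and they have nonnegative integrals. The coefficients $\binom{n+2}{i+1}$ are symmetric and increase strictly towards the middle. So the integrand is a combination of all the $\sigma_j$ with coefficients at least $1$.

On the other hand, $(x+y)^n$ is a combination of the $\sigma_j$ with coefficients at most $2^n$. The integral is therefore at least $2^{-n}c_1(E)^n$. Since $c_1(E)=L+c_1(T_V)+(2\gamma-n-2)H$, Lemma 1.3 gives $c_1(E)^n=\ell_n+O(\ell_{n-1})$. $\square$

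**Proposition 2.2.** *For every $\varepsilon>0$ there is an $\eta>0$ such that $\chi\ge\eta d^{n+1}$ whenever $g\ge\varepsilon d^2$ and $d\gg0$.*

*Proof.* In this proof constants may depend on $\varepsilon$. Put $C=X^{(1)}$ and $\Gamma=X^{(0)}$, and let $h_Y$ denote the Hilbert function of $Y$. Recall that $h_Y(j)-h_Y(j-1)\ge h_{Y'}(j)$ for a general hyperplane section $Y'$ of $Y$, and that $h_Y(j)\ge\min(j+1,p)$ if $Y$ consists of $p$ distinct points. The numbers
$$\delta_j=d-h_\Gamma(j)$$
are thus nonincreasing, and they vanish for $j\ge d-1$. We shall see that Castelnuovo's inequality $g\le\sum_{j\ge1}\delta_j$ is nearly an equality, and then compute $\chi$ from the $\delta_j$.

*Step 1: $X$ lies on a divisor of bounded degree.* Embed $C$ in $\mathbf P^q$ by the complete system $|\mathcal O_C(j)|$. Castelnuovo's bound gives $g\le(jd)^2/(2q-2)$, so $h^0(\mathcal O_C(j))\le2+j^2/(2\varepsilon)$. The hyperplane sequences then give
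$$h^0(\mathcal O_X(j))\le(j+1)^{n-1}\bigl(2+j^2/(2\varepsilon)\bigr).$$
But $h^0(\mathcal O_V(j))$ grows like $j^{n+2}$. So for some $j=O(1)$, a nonzero section of $\mathcal O_V(j)$ vanishes on $X$. Thus $X$ lies on a prime divisor $\Sigma\subset V$ of degree $s=O(1)$, and $\Gamma$ lies on the integral curve $B=\Sigma^{(1)}$ of degree $s$.

*Step 2: an upper bound for $\sum\delta_j$.* For $j<d/s$, Bézout's theorem gives
$$h_\Gamma(j)=h_B(j)\ge\sum_{i=0}^j\min(i+1,s)\ge s(j+1)-s^2.$$
By monotonicity, $\delta_j\le\max(d-sj,0)+s^2$ for all $j\geq 0$. Hence
$$\sum_{j\ge1}\delta_j\le\frac{d^2}{2s}+O(d).\tag{2.2.1}$$

*Step 3: a lower bound for $g$.* The curve $B$ has fewer than $s^2$ singular points. So for $d\ge s^2$ it is smooth at some point of $\Gamma$, and then so is $\Sigma$. Differentiating the equation of $\Sigma$ therefore gives a nonzero map $E\to\mathcal O_X(M)$, where $M=\Sigma|_X+\gamma H$.

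As $E^*=E\otimes\det E^{*}$, this map defines an effective divisor of class $\xi+M-c_1(E)$ on $\mathbf P(E)$, where $\xi$ is the nef tautological class. Intersect this divisor with $\xi^2H^{n-2}$. Since $\xi^2$ and $\xi^3$ push forward to $c_1(E)$ and $c_1(E)^2-c_2(E)$, we get
$$c_2(E)H^{n-2}\le M\,c_1(E)H^{n-2}.$$
Now $c_2(E)=c_2(N)+\gamma Hc_1(E)-\gamma^2H^2$, and $M\equiv(s/t+\gamma)H$ by $(P_1)$. With Lemma 1.4 this yields
$$\frac{d^2}t-\gamma^2d\le\frac st\,c_1(E)H^{n-1}=\frac st\,\bigl(2g+O(d)\bigr),$$
that is,
$$g\ge\frac{d^2}{2s}-O(d).\tag{2.2.2}$$

*Step 4: the Hilbert polynomial of $X$.* Put $\rho_j=h^0(\mathcal O_C(j))-h^0(\mathcal O_C(j-1))$. This is the rank of $H^0(\mathcal O_C(j))\to H^0(\mathcal O_\Gamma(j))$, so $\rho_j\ge h_\Gamma(j)$. By Riemann–Roch on $C$, (2.2.1) and (2.2.2),
$$0\le\sum_{j\ge0}\bigl(\rho_j-h_\Gamma(j)\bigr)=\sum_{j\ge1}\delta_j-g=O(d).\tag{2.2.3}$$
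Now climb from $\Gamma$ to $X$ through the linear sections. Hilbert functions give a lower bound, and the hyperplane sequences give an upper bound:
$$\sum_{j=0}^l\binom{l-j+n-1}{n-1}h_\Gamma(j)\ \le\ h^0(\mathcal O_X(l))\ \le\ \sum_{j=0}^l\binom{l-j+n-1}{n-1}\rho_j.$$

Let $d\le l\le(n+1)d$. By (2.2.3), the outer terms differ by $O(d^n)$. The middle term is $\chi(\mathcal O_X(l))$ by Kodaira vanishing, since $lH-K=(lH-L)+(n+2)H$ is ample. The left term is the value at $l$ of the polynomial
$$Q(l)=d\binom{l+n}n-\sum_{j=0}^d\delta_j\binom{l-j+n-1}{n-1}.$$
So the polynomial $R(l)=\chi(\mathcal O_X(l))-Q(l)$ is $O(d^n)$ at $l=d,2d,\dots,(n+1)d$. Its degree is at most $n$, so
$$R(0)=\sum_{i=1}^{n+1}(-1)^{i-1}\binom{n+1}iR(id)=O(d^n).$$
Since $\binom{n-1-j}{n-1}=(-1)^{n-1}\binom{j-1}{n-1}$, this says that
$$\chi=\sum_{j\ge1}\delta_j\binom{j-1}{n-1}+O(d^n).$$

Finally, $\sum_{j\ge1}\delta_j\ge g\ge\varepsilon d^2$ and $0\le\delta_j\le d$. The $\delta_j$ with $j>\varepsilon d/2$ therefore add up to at least $\varepsilon d^2/2$, and
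$$\chi\ge\frac{\varepsilon d^2}2\binom{\lfloor\varepsilon d/2\rfloor}{n-1}-O(d^n).\qquad\square$$

We now deduce the theorem in cases (A) and (C). We claim that, for every fixed $\beta>0$,
$$\chi\ge\beta\,\ell_{n-1}\quad\text{for }d\gg0.\tag{2.3}$$
By (1.1) the ratios $\ell_{i+1}/\ell_i$ do not increase. With Lemma 1.4 this gives
$$\ell_{n-1}\le\frac{\ell_1}{d}\,\ell_{n-2}=O\Bigl(\frac{2g+3d}{d^2}\Bigr)\,\ell_n.$$
So we can choose $\varepsilon>0$ such that Proposition 2.1 gives (2.3) when $g<\varepsilon d^2$. When $g\ge\varepsilon d^2$, (2.3) follows from Proposition 2.2, because $\ell_{n-1}\le d^n$ by (1.1).

By (2.3) and Proposition 2.1, $2\chi\ge\kappa\ell_n$ for $d\gg0$. Moreover, $\ell_0=d$, $\ell_1^2\ge\ell_0\ell_2$ and $d\ell_i=O(\ell_{i+2})$ together give $d^{i/2+1}=O(\ell_i)$ for all $i\le n$. Hence there is a $\lambda>0$, depending only on $V$ and $n$, such that
$$\chi>2\lambda d^{\frac n2+1}\quad\text{for }d\gg0.$$

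It remains to pass from $\chi$ to sections. The Lefschetz hyperplane theorem gives $h^i(\mathcal O_X)\le p_g(X^{(i)})$ for $0<i<n$. Restricting $b$ times to a hyperplane gives $h^0(K-bH)\ge p_g(X)-b\,p_g(X^{(n-1)})$. By (1.2) and (2.3), for $d\gg0$,
$$h^0(K-bH)-c\sum_{h=1}^{n-1}p_g(X^{(h)})\ \ge\ \chi-(1+b+c)\,O(\ell_{n-1})\ \ge\ \frac\chi2\ >\ \lambda d^{\frac n2+1}.$$
In particular $K$ is effective, so $h^0(aK-bH)\ge h^0(K-bH)$. Thus (0.1.1) fails for $d\gg0$. $\square$

## 3. The proof of Theorem 0.1 under the hypotheses (B), (D) and (E).

We need two lemmas. The first is of Barth–Lefschetz type. We prove it in Borel–Moore homology, since $X$ may meet the singular locus of $V$.

**Lemma 3.1.** *Put $e=\ell_1/d$. Then $L=eH$ in $H^2(X,\mathbf Q)$.*

*Proof.* In case (E) with $k=1$ this follows from adjunction and $(P_1)$. In all other cases $n\ge k+2$ and $(P_{k+1})$ holds.

Let $D=L-eH$ and $U=V\setminus X$. The image of $D$ in $H_{2n-2}(V,\mathbf C)$ is algebraic of degree zero, so it vanishes by $(P_{k+1})$. By the exact sequence of the pair $(V,X)$, we have $D\cap[X]=\partial\zeta$ for some $\zeta\in H^{BM}_{2n-1}(U,\mathbf C)$.

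Restrict (1.4.1) to the manifold $U_{\rm reg}$ and apply Poincaré duality. This shows that $H^k=0$ in $H^{2k}(U_{\rm reg},\mathbf C)$. Hence $H^k\cap\zeta$ restricts to zero on $U_{\rm reg}$, and so it comes from $H^{BM}_{2n-2k-1}(U\cap\operatorname{Sing}V,\mathbf C)$. This group is zero, because $\dim\operatorname{Sing}V\le n-k-1$. Therefore
$$H^kD\cap[X]=\partial(H^k\cap\zeta)=0.$$
As $k\le n-2$, Hard Lefschetz on $X$ gives $D=0$. $\square$

**Lemma 3.2.** *Let $Y\subset\mathbf P^r$ be smooth and projective, of pure dimension $h$ and degree $d$, and let $M$ be an ample divisor on $Y$. Then $h^0(K_Y+M+jH)\ge d\binom jh$ for all $j\ge0$.*

*Proof.* This is clear if $h=0$ or $j=0$. Otherwise, let $Y'$ be a general hyperplane section. Adjunction and Kodaira vanishing give
$$h^0(K_Y+M+jH)=h^0(K_Y+M+(j-1)H)+h^0(K_{Y'}+M+(j-1)H).$$
We conclude by induction on $j$. $\square$

We now prove the theorem in the remaining cases. By Lemma 3.1, $\ell_i=de^i$. So Lemma 1.4 and (1.2) become
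$$d=O(e^k),\qquad p_g(X^{(h)})=O(de^h).\tag{3.3}$$
In particular $e$ tends to infinity with $d$.

Suppose first that $a\ge2$, and put $j=\lfloor e/2\rfloor$. Since $K\equiv(e-n-2)H$, the divisor $M=(a-1)K-(b+j)H$ is ample for $d\gg0$. By Lemma 3.2 and (3.3), for $d\gg0$,
$$h^0(aK-bH)-c\sum_{h=1}^{n-1}p_g(X^{(h)})\ \ge\ d\binom jn-c\,O(de^{n-1})\ \ge\ \frac{de^n}{3^n\,n!}.$$
As $d^{n/k}=O(e^n)$, inequality (0.1.1) fails for a suitable $\lambda$ depending only on $V$ and $n$.

Suppose next that $a=1$, so that $2n\ge r+1$. Larsen's theorem [L] states that $\pi_i(\mathbf P^r,X)=0$ for $i\le2n-r+1$, whenever $X\subset\mathbf P^r$ is a connected projective manifold of dimension $n$. Thus $X$ is simply connected, and $H$ has degree $1$ on some class in $H_2(X,\mathbf Z)$. The second fact shows that $e$ is an integer. The first shows that $\operatorname{Pic}X$ injects into $H^2(X,\mathbf Q)$. Hence $K$ is linearly equivalent to $(e-n-2)H$. Pulling back forms by a finite projection $X\to\mathbf P^n$, we get
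$$h^0(K-bH)\ge\binom{e-b-2}{n}\quad\text{for } d\gg0.$$
If $h<\frac nk-1$, then $h+k\le k(h+1)<n$. So $p_g(X^{(h)})=O(e^{h+k})=O(e^{n-1})$ by (3.3). For $d\gg0$ it follows that
$$h^0(K-bH)-c\sum_{1\le h<\frac nk-1}p_g(X^{(h)})\ge\frac{e^n}{2\,n!}.$$
Again $d^{n/k}=O(e^n)$, so (0.1.2) fails for a suitable $\lambda$ depending only on $V$ and $n$.

Only sharpness is left, and one argument covers all five cases. Let $V$ be smooth and $b$ arbitrary. Cut $V$ by $k$ general hypersurfaces of degree $u$. The result $X$ is smooth and irreducible, with $d=tu^k$ and $K=(K_V+kuH)|_X$. For large $u$, the divisor
$$(ak+1)uH-(aK-bH)=\bigl((u+b)H-aK_V\bigr)|_X$$
is effective. The bound $h^0(M)\le M^n+n$ of Section 1 then gives
$$h^0(aK-bH)\le(ak+1)^nu^nd+n\le\mu d^{\frac nk+1},\qquad\text{where }\mu=\lambda+(ak+1)^n+n.$$
These subvarieties have unbounded degree, and Theorem 0.1 is proved. $\square$
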